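# A sharp square-root bound for overcommutation length in the Steinberg group

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

All fields contain 1/6. Write $\mathrm{St}_2(k)=F/R$, where $F$ is free on the letters $x_\pm(t)$, with *parameter* $t\in k$, and $R$ is normally generated by the set $S$ of relators
$$x_\alpha(s+t)x_\alpha(s)^{-1}x_\alpha(t)^{-1},\qquad w_\alpha(u)x_\alpha(t)w_\alpha(u)^{-1}x_{-\alpha}(u^{-2}t).$$
Here $u\ne0$ and $w_\alpha(u)=x_\alpha(u)x_{-\alpha}(-u^{-1})x_\alpha(u)$.

For $X\in F$, the *area* $l_S(X)$ is the least number of conjugates of elements of $S^{\pm1}$ with product $X$. Likewise $\mathrm{cl}(X)$ counts commutators, and $\mathrm{cl}_R(X)$ counts *mixed commutators* $[f,r]^{\pm1}$ with $f\in F$, $r\in R$. The *overcommutation length* $\mathrm{ocl}(g,h)$ is the minimum of $\mathrm{cl}_R([\tilde g,\tilde h])$ over lifts of $g,h$ to $F$. It is defined in the same way in any group.

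**Known results.** Liechti and Marché [LM] proved that $\mathrm{ocl}(g,h)+1$ is the least Heegaard genus of an oriented 3-manifold with torus boundary carrying a representation with boundary values $(g,h)$. Their main theorem says that, if $\sqrt2\in k$, then
$$\mathrm{ocl}(g,h)\le 5\,l_S([g,h])+2$$
for $g,h\in F$ commuting in $\mathrm{St}_2(k)$. More generally, they show $\mathrm{cl}_R(X)\le5\,l_S(X)+2\,\mathrm{cl}(X)$ for $X\in[F,R]$. They also construct, over $\mathbb Q(\sqrt2,x)$, a *Ghys manifold* of genus at most 26. This is a manifold whose boundary values are $\mathrm{diag}(x,x^{-1})$ and $\mathrm{diag}(1-x,(1-x)^{-1})$. I know of no later improvement of these bounds.

**New results.** Let $\delta(k)\le\infty$ be the least $\delta$ with the following property: for every finitely generated subfield $K_0\subset k$ and every finitely generated $K_0$-algebra $A\subset k$, some $K_0$-homomorphism $A\to k$ has image of transcendence degree at most $\delta$ over $K_0$.

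Clearly $\delta(k)$ is at most the transcendence degree of $k$ over its prime field. By the Nullstellensatz, $\delta(k)=0$ if $k$ is algebraically closed. Also $\delta(k)=0$ for local fields of characteristic 0. Indeed, a localization of $A$ is étale over some $K_0[t_1,\dots,t_n]$, and the implicit function theorem lets us move the $t_i$ to nearby algebraic numbers.

**Theorem A.** *There is an absolute constant $C$ such that, for every $k$ and all $g,h\in F$ commuting in $\mathrm{St}_2(k)$,*
$$\mathrm{ocl}(g,h)\le C\sqrt{\ell}+\min(\ell,\delta(k)),\qquad \ell=l_S([g,h]).$$
*More generally, for $X\in[F,R]$ with $\ell=l_S(X)$ and $\kappa=\mathrm{cl}(X)$,*
$$\mathrm{cl}_R(X)\le C(\sqrt{\kappa\ell}+\kappa)+\min(\ell,\delta(k)).$$

Thus the linear bound becomes $O(\sqrt\ell)$ over algebraically closed fields, $\mathbb R$, $\mathbb Q_p$ and every finitely generated field. Over an arbitrary field, the leading coefficient falls from 5 to 1, and $\sqrt2$ is not needed.

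**Theorem B.**

1. *If $k$ has characteristic 0 and infinite transcendence degree, then for every $n$ there are $g,h$ with $l_S([g,h])=O(n^2)$ and $\mathrm{ocl}(g,h)\ge n/3$.*
2. *For every even $n\ge4$ there are a field $k$ and $X\in[F,R]$ with $\mathrm{cl}(X)=O(n)$, $l_S(X)=O(n^2)$ and $\mathrm{cl}_R(X)\ge n(n-2)/24$.*

All implied constants are absolute. By (1), over $\mathbb C$, $\mathbb R$ or $\mathbb Q_p$,
$$\max\{\mathrm{ocl}(g,h): l_S([g,h])\le\ell\}=\Theta(\sqrt\ell).$$
By (2), the last term in the bound for $\mathrm{cl}_R$ cannot be replaced by a function $o(\ell)$ independent of the field.

**Theorem C.** *There is a Ghys manifold of Heegaard genus at most 4, with representation in $\mathrm{SL}_2(\mathbb Q(x))$.*

I do not compute $C$, so the bound of [LM] may be better for small $\ell$. I do not know whether $\mathrm{ocl}=O(\sqrt\ell)$ when $\delta(k)=\infty$, or whether 4 is optimal in Theorem C. Section 7 gives a by-product about degree-one maps.

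## 2. Reusing handles

A *$\Gamma$-surface* is a closed oriented surface, possibly disconnected, with a map to $B\Gamma$. We consider it up to homotopy and orientation-preserving homeomorphism. Each component is determined by its *holonomy* $\pi_1\to\Gamma$. The genus is the sum of the genera of the components. We write $T(a,b)$ for the torus with holonomy $(a,b)$, and $\#$ for connected sum at base points.

To *add a tube*, make the map constant on two discs and replace them by an annulus, mapped to a path in $B\Gamma$. The inverse operation is compression along a simple closed curve with trivial holonomy. A *move* is one of these operations, or the addition or deletion of a sphere.

A sequence of moves is a handle decomposition of a 3-manifold mapping to $B\Gamma$, its *trace*. A surface has *width at most $w$* if moves reduce it to the empty surface through surfaces of genus at most $w$. We always discard closed components of the trace. "Bounds a handlebody" means that the map extends over the handlebody.

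Call a $\Gamma$-surface *full* if the holonomy of some component is onto $\Gamma$. The next lemma uses the handle slides familiar from the stable classification of surface group representations [Liv, DT].

**Lemma 2.1.** *Let $\Sigma$ be full, of genus at most $N$. All connected $\Gamma$-surfaces of genus $N$ obtained by adding tubes to $\Sigma$ are equivalent. Their class $[\Sigma]_N$ is unchanged by moves between full surfaces of genus at most $N$.*

*Proof.* Sliding a foot of a tube along a path, and composing the tube's path with the image of that path, does not change the $\Gamma$-surface. First slide all feet off the other tubes.

Let $P$ be a component of $\Sigma$ with surjective holonomy. Choose a spanning tree in the graph of components and tubes. Sliding along it, arrange that each other component is joined to $P$ by one tube, and that the remaining $N-\mathrm{genus}(\Sigma)$ tubes have both feet on $P$. Move the feet to prescribed positions.

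Sliding a foot around a loop in $P$ that avoids the other feet changes its tube's path by an arbitrary element of $\Gamma$. So all the paths can be prescribed too. This proves uniqueness.

If $\Sigma'$ is $\Sigma$ with a tube added, a representative of $[\Sigma']_N$ also represents $[\Sigma]_N$. Finally, $\Sigma$ is obtained from $\Sigma\sqcup S^2$ by adding a tube. ∎

Now let $G=F/R$ be any group, with $F$ free. Let $X=\prod_{i=1}^\kappa[a_i,b_i]\in R$, and let $\Sigma$ be the $G$-surface of genus $\kappa$ with holonomy $(a_i,b_i)$.

**Lemma 2.2.** *Suppose some surface $\Sigma\#T(\gamma_1,1)\#\cdots\#T(\gamma_{N-\kappa},1)$ bounds a handlebody. Then $\mathrm{cl}_R(X)\le N+\kappa$. If $\kappa=1$, then $\mathrm{ocl}(a_1,b_1)\le N-1$.*

*Proof.* The handlebody group is free, so its holonomy lifts to $F$. The surface relation becomes
$$\prod_{i\le\kappa}[a_i',b_i']\prod_{j\le N-\kappa}[f_j,r_j]=1,$$
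with $r_j\in R$, and $a_i'\equiv a_i$, $b_i'\equiv b_i$ modulo $R$. This gives the second claim. For the first, note that conjugates of mixed commutators are mixed commutators and that $[ar,b]=a[r,b]a^{-1}[a,b]$. So each of the $2\kappa$ changes of lift costs at most one mixed commutator. ∎

**Proposition 2.3.** *Suppose moves reduce $\Sigma$ to the empty surface through genus at most $w$, and the holonomy of the trace lies in a $d$-generated subgroup $\Gamma\le G$. Then $\mathrm{cl}_R(X)\le w+d+\kappa$.*

*Proof.* The trace lifts to $B\Gamma$, so these are moves of $\Gamma$-surfaces. Let $\gamma_1,\dots,\gamma_d$ generate $\Gamma$, and put $P=T(\gamma_1,1)\#\cdots\#T(\gamma_d,1)$. Adjoining $P$ makes every surface in the sequence full. Hence $[\Sigma\sqcup P]_{w+d}=[P]_{w+d}$. The right side bounds a handlebody, and the left side is $\Sigma\#P\#T(1,1)\#\cdots\#T(1,1)$. Apply Lemma 2.2. ∎

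## 3. Preliminaries

Put $h_\alpha(u)=w_\alpha(u)w_\alpha(1)^{-1}$ and $c(u,v)=h_+(u)h_+(v)h_+(uv)^{-1}$. We use the following facts, due to Steinberg, Matsumoto, Moore and Suslin; see [St, §§6–7] and [H, §3].

- **(S1)** The map $\pi:\mathrm{St}_2(K)\to\mathrm{SL}_2(K)$ is a central extension whose kernel $Z(K)$ is generated by the $c(u,v)$. Moreover $H_2(\mathrm{St}_2(K))=0$, so $[F,R]=R\cap[F,F]$.
- **(S2)** We have $h_\alpha(u)x_\alpha(t)h_\alpha(u)^{-1}=x_\alpha(u^2t)$. In particular $x_\alpha(t)=[h_\alpha(2),x_\alpha(t/3)]$.
- **(S3)** For infinite $K$, the rule $c(u,v)\mapsto(\{u,v\},\langle1,-u\rangle\langle1,-v\rangle)$ defines an injective homomorphism $Z(K)\to K_2(K)\times W(K)$, where $W(K)$ is the Witt ring.

**Lemma 3.1.** *If $K$ is a finitely generated field of transcendence degree $\tau$, every finite subset of $\mathrm{St}_2(K)$ lies in a subgroup with $\tau+5$ generators.*

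*Proof.* Take a separating transcendence basis $t_1,\dots,t_\tau$. Then $K$ is finite and separable over the field generated by the $t_i^2$. Choose a primitive element $\theta\ne0,-1$. Since $2\theta=(\theta+1)^2-\theta^2-1$, the ring $B$ generated by the $t_i^2$, $\theta^2$ and $(\theta+1)^2$ has fraction field $K$. The finitely many parameters we need lie in $B[f^{-2}]$ for some nonzero $f\in B$.

Take the generators $x_\pm(1)$, $h_+(t_i)$, $h_+(\theta)$, $h_+(\theta+1)$, $h_+(f)$. By (S2), the group they generate contains $x_+(B[f^{-2}])$. It contains $w_+(1)$, hence also $x_-(B[f^{-2}])$. ∎

**Lemma 3.2.** *Let $A$ be a noetherian $\mathbb Z[1/6]$-algebra. Let $X$ be a word with parameters in $A$ that becomes trivial in $\mathrm{St}_2(K)$ under every homomorphism from $A$ to a field $K$. Then its area is bounded independently of $A\to K$. If $X$ is given as a product of commutators, the width of the corresponding $\mathrm{St}_2(K)$-surface is also bounded independently of $A\to K$.*

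*Proof.* The presentation defines $\mathrm{St}_2$ for commutative rings, with $u$ ranging over units, and this functor commutes with filtered colimits.

Fix a prime $\mathfrak p$. Over $\mathrm{Frac}(A/\mathfrak p)$, the word is a finite product of conjugates of relators, and the surface bounds a compact 3-manifold by (S1). Both facts involve finitely many parameters and relations. They therefore hold over $(A/\mathfrak p)[1/f]$ for some $f\notin\mathfrak p$. The same product and the same manifold then serve for every $A\to K$ whose kernel contains $\mathfrak p$ but not $f$. By noetherian induction, finitely many such sets of primes cover $\mathrm{Spec}\,A$. ∎

The next lemma is known [DV, LT]. The proof of (a) follows Eppstein [E].

**Lemma 3.3.** *Consider a connected oriented ribbon graph with $n$ vertices, each of degree at most 8, and of genus $\gamma$.*

*(a) Deleting $O(\sqrt{\gamma n})$ edges leaves only components of genus 0.*

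*(b) If $\gamma=0$, the vertices can be ordered so that $O(\sqrt n)$ edges leave each initial segment.*

*Proof.* (a) We may assume $1\le\gamma\le2n$. Put $r=\lceil\sqrt{n/\gamma}\rceil$ and take a breadth-first spanning tree. For some residue $j$ modulo $r$, at most $4n/r$ edges join levels $i$ and $i+1$ with $i\equiv j$. Delete them. This divides the graph into layers of at most $r$ levels.

Assign the fundamental cycle of each non-tree edge of the original graph to the deepest layer it meets. These cycles span the mod 2 homology of the associated closed surface. Choose a basis of $2\gamma$ of them greedily, layer by layer, starting at the root. Each basis cycle has at most $2r$ vertices in its own layer. Delete all edges at those vertices. In total, at most $4n/r+32\gamma r$ edges have been deleted.

A surviving cycle lies in one layer, and is homologous to a sum of basis cycles assigned to that layer or earlier ones. Those basis cycles are disjoint from every surviving cycle in the layer. So the intersection form vanishes on each surviving component, which therefore has genus 0.

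(b) By the Lipton–Tarjan theorem, removing at most $2\sqrt{2n}$ vertices leaves two mutually non-adjacent parts, each of size at most $2n/3$. List the removed vertices first, and then each part recursively. The resulting bound satisfies $b(n)\le16\sqrt{2n}+b(2n/3)$. ∎

## 4. Proof of Theorem A

The first inequality follows from the second with $\kappa\le1$, after enlarging $C$. We may assume $X\ne1$. Put $G=\mathrm{St}_2(k)$.

### Diagrams and caps

A *diagram* $Y$ is an oriented surface made of discs and strips. The boundary of each disc reads a relator or its inverse. Each letter occupies an arc, called a *side*, and the sides are separated by arcs mapped to the base point. Some pairs of sides with inverse labels are joined by strips. The other sides are *free*. Thus $Y$ is a ribbon graph with degrees at most 8, and it maps to $BG$.

Attach a *cap* to each free side labelled $x_\alpha(t)^{\pm1}$. This is a suitably oriented one-holed torus with holonomy $(h_\alpha(2),x_\alpha(t/3))$, whose boundary consists of the side and an arc mapped to the base point. Caps are a geometric form of the substitution used in [LM, §5.3].

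Fill the remaining boundary circles with constant discs. This gives a $G$-surface $\widehat Y$, whose genus is the genus of $Y$ plus the number of free sides. We need two observations.

**(i)** *Joining two free sides by a strip changes $\widehat Y$ by one tube and at most three compressions.*

Indeed, the two caps are mirror copies of one surface $B$. Attaching $B\times[0,1]$ along them amounts to one tube and two compressions. It replaces the caps by the required strip together with a constant strip. The constant strip and the adjacent constant discs form a disc or an annulus. In the second case, compress the annulus.

**(ii)** *If $Y$ is a single disc with parameters in a field $K$, then $\widehat Y$ has width $O(1)$ as a $\mathrm{St}_2(K)$-surface.*

This is Lemma 3.2 for the ring $\mathbb Z[1/6][s,t,u^{\pm1}]$.

### Step 1: passing to a diagram

Write $X$ both as a product of $\kappa$ commutators and as a product of $\ell$ conjugates of elements of $S^{\pm1}$. Let $\Sigma$ be the associated $G$-surface of genus $\kappa$. The equality of the two products gives a map from $\Sigma$ minus $\ell$ discs to the rose with fundamental group $F$, with each boundary circle reading a relator or its inverse.

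By transversality, we may assume this map is constant outside disjoint strips and annuli, each mapped across a petal. Compress $\Sigma$ along the boundary of the union of the discs, strips and annuli. Compress the constant components to spheres, and delete all spheres.

What remains is $\widehat Y_0$ for a diagram $Y_0$ with no free sides, at most $\ell$ discs, and genus at most $\kappa$. All its components have positive genus, so there are at most $\kappa$ of them.

### Step 2: making the diagram planar

By Lemma 3.3(a) and Cauchy–Schwarz, removing $e=O(\sqrt{\kappa\ell})$ strips gives a planar diagram $Y_1$. It has $2e$ free sides. Each component has a free side, so there are at most $2e$ components.

By (i), we pass from $\Sigma$ to $\widehat Y_1$ by compressions, deletions of spheres, and at most $3e$ tubes. The genus therefore stays at most $\kappa+3e$. The trace $W$ is connected, and $\pi_1W$ is generated by $2\kappa+3e$ elements.

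### Step 3: shrinking the field

We claim that, without changing the $G$-surface $\widehat Y_1$, we can arrange that the parameters of $Y_1$ generate a field $K$ of transcendence degree
$$\tau\le\min(\ell+\kappa,\ 8e+\delta(k)).$$

The first bound holds with no change. The parameters of a relator lie in a field generated by two elements. Given any one of these parameters, one further generator suffices. So a component of $Y_0$ with $n$ discs needs at most $n+1$ field generators.

For the second bound, assume $\delta(k)<\infty$, and let $Y$ be a component of $Y_1$. Then $\widehat Y$ is a sphere with some discs replaced by caps. Its fundamental group is generated by those of the caps, transported to a base point along suitable arcs. Up to homotopy, each arc reads a word $p$ in the labels of $Y$. Since $\ker\pi$ is central, conjugation by $p$ in $G$ depends only on $\pi(p)$. Hence the holonomy of $\widehat Y$ is determined by the labels of the free sides and the matrices $\pi(p)$.

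Let $K_0$ be generated by the parameters of all the free sides of $Y_1$ and the entries of all these matrices. Its transcendence degree is at most $2e(1+3)=8e$. Let $A$ be the $K_0$-algebra generated by all parameters of $Y_1$. Apply to every label a $K_0$-homomorphism $A\to k$ given by the definition of $\delta(k)$.

Relators go to relators, because $u$ and $u^{-1}$ both lie in $A$ whenever $w_\alpha(u)$ occurs. The free sides and the matrices $\pi(p)$ are unchanged. This proves the claim.

### Step 4: sweeping out

Let $Y$ be a component of $Y_1$, now a diagram over $K$. Order its discs by Lemma 3.3(b), and let $Y^{(j)}$ be the subdiagram spanned by the first $j$ discs. It is planar, so $\widehat{Y^{(j)}}$ has genus at most $2e+O(\sqrt\ell)$.

To pass from $\widehat{Y^{(j)}}$ to $\widehat{Y^{(j+1)}}$, create the next capped disc by (ii), then attach at most eight strips by (i). This needs only $O(1)$ additional genus. So $\widehat Y$ has width at most $2e+O(\sqrt\ell)$ as a $\mathrm{St}_2(K)$-surface. Call the trace $W_Y$.

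Treating the components one at a time, we reduce $\Sigma$ to the empty surface through genus at most
$$w=O(\kappa+e+\sqrt\ell).$$

The total trace is $W$ with each $W_Y$ attached along a connected surface. By Lemma 3.1, the holonomies of all the $W_Y$, at their own base points, lie in one subgroup with $\tau+5$ generators. Moving each base point to that of $W$ costs one conjugating element. By van Kampen's theorem, the holonomy of the total trace lies in a subgroup of $G$ with
$$d\le(2\kappa+3e)+2e+\tau+5$$
generators. Proposition 2.3 now gives the theorem. ∎

## 5. Proof of Theorem B

We use a lifting principle. Let $F'\le F$, let $F'\to Q$ be a homomorphism killing $F'\cap R$, and let $\tilde Q\to Q$ be a central extension. Since $F'$ is free, the homomorphism lifts to $\tilde Q$. Any lift kills every $[f,r]$ with $f\in F'$ and $r\in F'\cap R$.

### Part 1

Choose $4n$ algebraically independent elements $a_i,b_i,a_i',b_i'$ of $k$, and put
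$$g=\prod_{i=1}^nc(a_i,b_i),\qquad h=\prod_{i=1}^nc(a_i',b_i').$$
By Lemma 3.2, commuting two symbols has bounded area. Hence $l_S([g,h])=O(n^2)$.

Suppose $[\tilde g,\tilde h]=\prod_{j=1}^m[f_j,r_j]^{\pm1}$ for some lifts. Let $K$ be generated by the entries of the $\pi(f_j)$. It has transcendence degree at most $3m$.

Let $V=\Omega^2_{k/K}$. The homomorphism $Z(k)\to K_2(k)\to V$ given by $c(u,v)\mapsto d\log u\wedge d\log v$ kills the image of $Z(K)$. The group $\pi^{-1}(\mathrm{SL}_2(K))$ is the product of $Z(k)$ and the image of $\mathrm{St}_2(K)$, and these two subgroups intersect in the image of $Z(K)$. So the homomorphism extends to
$$\theta:\pi^{-1}(\mathrm{SL}_2(K))\to V.$$

Apply the lifting principle to $F'=\langle\tilde g,\tilde h,f_j,r_j\rangle$ and the central extension of $V$ with cocycle $\frac12v\wedge v'\in\Lambda^2_{\mathbb Q}V$. It shows that $\theta(g)$ and $\theta(h)$ are linearly dependent over $\mathbb Q$. So for some rationals $(p,q)\ne(0,0)$, the form
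$$\omega=p\sum d\log a_i\wedge d\log b_i+q\sum d\log a_i'\wedge d\log b_i'\ \in\Omega^2_{k/\mathbb Q}$$
lies in $J\wedge\Omega^1_{k/\mathbb Q}$, where $J$ is the $k$-span of $dK$.

As $\dim J\le3m$, we have $\omega^{3m+1}=0$. Algebraic independence gives $\omega^n\ne0$. Hence $n\le3m$. ∎

### Part 2

Let $n=2r+2$. Let $k_0=\mathbb C(a_1,\dots,a_{n-1})$ be a rational function field, and put $a_n=(a_1\cdots a_{n-1})^{-1}$ and $q=\langle a_1,\dots,a_n\rangle$. Let $k_1$ be the function field of the maximal orthogonal Grassmannian of the generic form $\langle a_1,\dots,a_{n-1}\rangle$.

Karpenko [K] proved that every generic splitting field of this form has transcendence degree at least $r(r+1)/2$ over $k_0$. A splitting field contained in $k_1$ is generic. So $q$ is hyperbolic over $k_1$, and every intermediate field over which $q$ is hyperbolic has transcendence degree at least $r(r+1)/2=n(n-2)/8$ over $k_0$.

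Put $k=k_1(t)$, $P_0=1$, $P_i=a_1\cdots a_i$, and
$$e(u,v)=c(tu,v)c(t,v)^{-1}c(u,v)^{-1},\qquad X(a)=\prod_{i=1}^ne(P_{i-1},a_i).$$
Since $-1$ is a square, $2=0$ in the Witt ring. The map in (S3) sends $e(u,v)$ to $(0,\langle1,t\rangle\langle1,u,v,uv\rangle)$. By telescoping, it sends $X(a)$ to $(0,\langle1,t\rangle q)$.

*Area.* Replace two adjacent entries $(a,b)$ of the sequence by $(a',ab/a')$, where $a'=as^2+bs'^2\ne0$. The two binary forms are isometric. Only two adjacent factors of $X(a)$ change, and by (S3) their product is unchanged over every field containing $\mathbb Q(\sqrt{-1})$. By Lemma 3.2, the replacement has area $O(1)$.

Over $k_1$ we have $q\cong\langle1,\dots,1\rangle$. Rational points are therefore dense on the quadric $\sum a_iv_i^2=1$. Choose one with every tail sum $\sum_{i\ge j}a_iv_i^2$ nonzero. Working from right to left, $n-1$ replacements make the first entry 1. By Witt cancellation we can repeat this on the remaining entries. The product of the entries stays 1, so $O(n^2)$ replacements reach $(1,\dots,1)$. The word $e(1,1)^n$ has area $O(n)$.

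Let $X$ be obtained from $X(a)$ by replacing each letter with the commutator in (S2). Each substitution has bounded area. So $X\in[F,R]$, $\mathrm{cl}(X)=O(n)$ and $l_S(X)=O(n^2)$.

*Lower bound.* Suppose $X=\prod_{j=1}^m[f_j,r_j]^{\pm1}$. Let $K$ be generated over $k_0(t)$ by the entries of the $\pi(f_j)$. Let $F'$ be generated by the $f_j$, the $r_j$ and the letters of $X$.

Lift $\pi:F'\to\mathrm{SL}_2(K)$ to $\mathrm{St}_2(K)$. On each letter of $X$, the lift agrees with that letter up to a central element. As $X$ is a product of commutators in these letters, the lifting principle gives $X=1$ in $\mathrm{St}_2(K)$. Hence $\langle1,t\rangle q=0$ in $W(K)$.

The $t$-adic valuation on $K$ has uniformizer $t$. Its residue field lies between $k_0$ and $k_1$, and has transcendence degree at most $3m$ over $k_0$. Taking residues shows that $q$ is hyperbolic over it. Therefore $3m\ge n(n-2)/8$. ∎

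## 6. Proof of Theorem C

Put $y=1-x$, $z=y/x$, $f=30z^2(z^2-1)$, $A_0=\mathbb Z[z^2,1/f]$ and $A=A_0+A_0z$. Then $x=(1-z)/(1-z^2)$ and $y=zx$ are units of $A$. Set
$$U(p)=\begin{pmatrix}1&p\\0&1\end{pmatrix},\quad L(p)=\begin{pmatrix}1&0\\p&1\end{pmatrix},\quad D(p)=\begin{pmatrix}p&0\\0&1/p\end{pmatrix},\quad E=\begin{pmatrix}\frac1{(z^2-1)f}&-1\\1&0\end{pmatrix}.$$
Let $\Gamma$ be generated by $U(A)$ and $L(A)$. It contains $E$. For each unit $p$ it contains $w(p)=U(p)L(-1/p)U(p)$ and $D(p)=w(p)w(1)^{-1}$.

**Lemma 6.1.** *The group $\Gamma$ is generated by $D(z)$, $E$ and any one of $D(x)$, $U(-x)$, $U(-81x/80)$.*

*Proof.* Let $H$ be the subgroup generated, and let $I=\{p:U(p)\in H\}$. This is a $\mathbb Z[z^{\pm2}]$-module. Since $E^{-1}U(p)E=L(-p)$, we have $L(I)\subset H$.

Since $D(z)ED(z)E^{-1}=U(1/f)$, the module $I$ contains $1/f$, $1$ and $f$. Hence $D(f)\in H$, and $I$ is an $A_0$-module. It contains $1$ and one of $x$, $x^2$. In each of $x$ and $x^2$, the coefficient of $z$ is a unit of $A_0$. So $I=A$. ∎

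### Removing two parabolic tori

For pairwise commuting elements, a symplectic change of basis gives
$$T(a,b)\#T(a',b')=T(aa'^j,b)\#T(a',b'b^{-j}).\tag{1}$$
In particular, a tube and a compression turn $T(a,b)\sqcup T(a',b)$ into $T(aa',b)$. The same holds in the second variable.

Consider a surface
$$T(U(p),v_1)\#T(L(-1/p),v_2),\qquad p\in A^\times,\quad v_1\in\pm U(A),\quad v_2\in\pm L(A).\tag{2}$$
Separate the two tori and conjugate the second by $w(p)$. Their first entries now agree, so we can merge them into $T(U(p),v)$ with $v\in\pm U(A)$.

Put $u=U(p/80)$ and split this torus into $T(u^{81},v)\sqcup T(u^{-1},v)$. Conjugation by $D(3)$ turns the second torus into $T(u^{-9},v^9)$. Join the two by a tube. By (1) with $j=9$, the result is $T(1,v)\#T(u^{-9},1)$, which bounds a handlebody.

Keeping the base point on the first torus throughout, we have shown:

**(∗)** *Moves take the surface (2) to the boundary of a handlebody through genus at most 2. At every stage, the holonomy at the base point contains $U(p)$ or $U(81p/80)$.*

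### The Steinberg relation in genus 3

Consider the involutions
$$r_p=\begin{pmatrix}1&-p\\0&-1\end{pmatrix},\qquad s_p=\begin{pmatrix}-1&0\\-1/p&1\end{pmatrix},\qquad m_p=\begin{pmatrix}0&p\\1/p&0\end{pmatrix}.$$
For units $p$, they and their negatives lie in $\Gamma\,\mathrm{diag}(1,-1)$. They satisfy $m_{-p}=-m_p$ and
$$m_qr_pm_q=s_{q^2/p},\qquad r_pm_pr_p=s_p,\qquad s_pm_ps_p=r_p,$$
$$r_pr_q=U(p-q),\qquad s_ps_q=L(1/p-1/q),\qquad m_pm_q=D(p/q).$$

A cyclic sequence of $2n$ such involutions with product 1 defines a based $\Gamma$-surface of genus $n-1$. It is the double cover of the sphere branched at $2n$ points, with holonomy given by the words of even length. The Hurwitz moves $(a,b)\to(aba,a)$ and $(a,b)\to(b,bab)$ do not change this based surface.

If three consecutive entries $a,b,c$ have an involution as their product, the curve around them lifts to a separating curve with trivial holonomy. The surface is then the connected sum of a torus with basis $ab,bc$ and the surface in which the three entries are replaced by $abc$.

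Using $x+y=1$, we compute
$$(s_{-x}r_y)(s_1r_{-y/x})=\begin{pmatrix}-1&y\\1/x&-1/x\end{pmatrix}\begin{pmatrix}-1&-y/x\\-1&-1/x\end{pmatrix}=D(x).$$
So the sequence $(s_{-x},r_y,s_1,r_{-y/x},m_1,m_x,m_y,m_y)$ has product 1. Split off either $(m_1,m_x,m_y)$ or $(m_x,m_y,m_y)$. With a suitable orientation of the sphere, this gives
$$T(D(x),D(y))\#\Sigma_1=T(D(z),1)\#\Sigma_2,\tag{3}$$
where
$$\Sigma_1=(s_{-x},r_y,s_1,r_{-y/x},m_{y/x},m_y),\qquad \Sigma_2=(s_{-x},r_y,s_1,r_{-y/x},m_1,m_x).$$

In $\Sigma_1$, apply in turn
$$(m_y,s_{-x})\to(r_{-y^2/x},m_y),\quad (m_y,r_y)\to(r_y,s_y),\quad (r_{-y/x},m_{y/x})\to(-s_{-y/x},r_{-y/x}).$$
The result is $(r_{-y/x},r_{-y^2/x},r_y,s_y,s_1,-s_{-y/x})$. Splitting off the first three entries shows that $\Sigma_1$ has the form (2), with $p=-y/x$.

In $\Sigma_2$, apply in turn
$$(r_{-y/x},m_1)\to(m_1,s_{-x/y}),\quad (s_1,m_1)\to(r_1,s_1),\quad (m_x,s_{-x})\to(s_{-x},-r_{-x}).$$
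The result is $(-r_{-x},r_y,r_1,s_1,s_{-x/y},s_{-x})$. So $\Sigma_2$ has the form (2), with $p=-x$.

### Conclusion

Start with $P=T(D(x),D(y))\#T(E,1)$, which is full by Lemma 6.1. Create a disjoint copy of $\Sigma_1$ by running (∗) backwards, and join it to $P$ by a tube. By (3), we obtain
$$T(E,1)\#T(D(z),1)\#\Sigma_2.$$
Now apply (∗) to $\Sigma_2$, keeping the other two summands attached at the base point. The surface stays full by Lemma 6.1, and it ends as the boundary of a handlebody.

The genus never exceeds 4. By Lemma 2.1, $[P]_4$ bounds a handlebody. Lemma 2.2 gives $\mathrm{ocl}(D(x),D(1-x))\le3$, and the genus theorem of [LM] gives Theorem C. ∎

## 7. A by-product on degree-one maps

It has been conjectured that if $M\to N$ is a degree-one map of closed orientable 3-manifolds, then the Heegaard genus of $M$ is at least that of $N$; see [Li, Conjecture 1.1]. Reusing handles gives counterexamples with reducible target, by taking $n\ge4$ below. Nothing above depends on this section.

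**Proposition 7.1.** *For every $n\ge1$ there is a degree-one map $M\to N$, where $M$ has Heegaard genus at most $2n+3$ and $N$ has Heegaard genus $3n$.*

*Proof.* Boileau and Zieschang [BZ] found closed orientable aspherical Seifert manifolds $Q$ of genus 3 with $\pi_1Q$ generated by two elements. Let $N$ be the connected sum of $n$ copies of $Q$. It has genus $3n$, since genus is additive under connected sum by Haken's theorem.

Attach 3-cells to $N$ along the $n-1$ summing spheres. The resulting space $B$ is homotopy equivalent to a wedge of $n$ copies of $Q$. So $B=B\Gamma$, where $\Gamma=\pi_1N$ has generators $\gamma_1,\dots,\gamma_{2n}$. Let $H$ be a handlebody of genus $2n+3$, and let $f:H\to B$ send a free basis to $(\gamma_1,\dots,\gamma_{2n},1,1,1)$.

Map $Q\,\#\,2n(S^1\times S^2)$ to $B$ by sending $Q$ to the $i$-th wedge summand and the circles to the $\gamma_j$. Each handlebody of its standard genus $2n+3$ splitting has a basis mapping to $(\gamma_1,\dots,\gamma_{2n},*,*,*)$. Handle slides therefore identify each handlebody with $(H,f)$.

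So this manifold is $H\cup_{\phi_i}\overline H$, and its map is given by $f$ on both sides and a homotopy $f|_{\partial H}\simeq f\circ\phi_i$ on a collar. Concatenating these $n$ homotopies defines a map
$$M=H\cup_{\phi_n\cdots\phi_1}\overline H\to B.$$
It is onto on $\pi_1$. It sends $[M]$ to the sum of the $n$ classes, because the intermediate copies of $H$ and $\overline H$ cancel. That sum is the image of $[N]$.

The pair $(B,N)$ is 2-connected, and $\pi_3(B,N)=\mathbb Z[\Gamma]^{n-1}$. The only obstruction to deforming the map into $N$ lies in
$$H^3(M;\mathbb Z[\Gamma]^{n-1})\cong H_0(M;\mathbb Z[\Gamma]^{n-1})=\mathbb Z^{n-1},$$
where we used Poincaré duality and surjectivity on $\pi_1$. Under this identification, the obstruction is the image of $[M]$ in $H_3(B,N)$, which is zero. The resulting map $M\to N$ has degree one, since $H_3(N)\to H_3(B)$ is injective. ∎
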